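\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollaryE}{Corollary E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sub}{\operatorname{Sub}}
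\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\title[Spaces Fixed by Weighted Composition Operators]
{The Spaces Fixed by Weighted Composition Operators Between Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For \(0<p,q\le\infty\), we determine all infinite-dimensional
quasi-Banach spaces of which a bounded weighted composition operator
\(uC_\varphi:H^p\to H^q\) fixes a copy. Shi and Li settled this question
for the spaces \(\ell^r\) and \(L^r(0,1)\) when \(u=1\) and
\(1\le p,q<\infty\). A noncompact operator on \(H^p\) fixes exactly the
subspaces of \(\ell^p\) if the boundary contact set of \(\varphi\) is
null, and every subspace of \(H^p\) otherwise. For \(p<\infty\) we compute
the best lower bound on copies of each space. For \(1\le p<\infty\),
positive contact makes the identity of \(H^p\) factor through the
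operator; this includes \(H^1\), and it fails for \(p<1\). We also find the
exact order of the Bernstein numbers of every noncompact
\(uC_\varphi:H^p\to H^q\). The main tool is an optimal localization
theorem: every subset of the circle of positive measure carries
almost all the mass of an isometric copy of \(H^p\).
\end{abstract}
\maketitle

\section{Introduction and main results}
\label{sec:intro}

We write \(\D\) for the unit disk, \(\T\) for the unit circle, and \(m\)
for normalized arc length. For \(0<p\le\infty\), the quasi-norm of the
Hardy space \(H^p\) is denoted by \(\|\cdot\|_p\), and functions in \(H^p\)
are identified with their boundary values. Scalars are complex and
subspaces are closed. An analytic map \(\varphi:\D\to\D\) and an analytic
function \(u\not\equiv0\) on \(\D\) define the weighted composition operator
\[
        Wf=uC_\varphi f=u\cdot(f\circ\varphi).
\]
\emph{We always assume that \(W:H^p\to H^q\) is bounded.} The boundary
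contact set of \(\varphi\) is
\(E_\varphi=\{\zeta\in\T:|\varphi(\zeta)|=1\}\).

An operator \emph{fixes a copy} of a quasi-Banach space \(Z\) if it is
bounded below on some subspace isomorphic to \(Z\). It is \emph{strictly
singular} if this happens for no infinite-dimensional \(Z\). Our purpose is
to list all the spaces that \(W\) fixes.

For \(u=1\) and \(1\le p=q<\infty\), Laitila, Nieminen, Saksman, and
Tylli~\cite{LNST} showed that every noncompact \(C_\varphi\) fixes a copy
of \(\ell^p\). They also showed that, for \(p\ne2\), a copy of \(\ell^2\) is
fixed exactly when \(m(E_\varphi)>0\), and that a copy of \(L^p(0,1)\) is
then fixed provided \(p>1\). Their Problem~4.3 asks what happens for
\(p\ne q\), and what replaces the last statement at \(p=1\). They note
in Section~2 that the result on \(\ell^p\) persists for \(p<1\), but that
the full trichotomy seems out of reach there. Lindstr\"om, Miihkinen, and
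Nieminen~\cite{LMN} carried the results on \(\ell^p\) and \(\ell^2\) over to
weighted operators. They proved in addition that, if \(1\le p=q<\infty\) and
\(m(E_\varphi)=0\), every infinite-dimensional subspace on which \(W\) is
bounded below contains \(\ell^p\).

The closest work is that of Shi and Li~\cite{SL}. For \(u=1\) and
\(1\le p,q<\infty\), they computed the sets
\(\Fix_\ell(C_\varphi)\) and \(\Fix_L(C_\varphi)\) of exponents \(r\) for which
\(\ell^r\), respectively \(L^r(0,1)\), is fixed, and they proved strict
singularity for \(p<q\). Their results do not say, for instance, whether
positive contact forces \(C_\varphi:H^1\to H^1\) to fix \(H^1\) itself.

\medskip\noindent\textbf{Classes of fixed spaces.}
Let \(\Fix(T)\) be the class of all infinite-dimensional quasi-Banach
spaces of which \(T\) fixes a copy. Let \(\Sub(X)\) be the class of
infinite-dimensional spaces isomorphic to a subspace of \(X\). If \(T\) is
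compact, then \(\Fix(T)=\varnothing\).

\subsection*{The classification}

\begin{theoremA}
Let \(0<p,q\le\infty\), and let \(W=uC_\varphi:H^p\to H^q\) be bounded and
noncompact. Then
\[
\begin{array}{c|c}
\textup{Case} & \Fix(W)\\
\hline
p<q & \varnothing\\
p=q,\quad m(E_\varphi)=0 & \Sub(\ell^p)\\
p=q,\quad m(E_\varphi)>0 & \Sub(H^p)\\
q<p<2 & \{Z\in\Sub(H^p): Z\textup{ contains no copy of }\ell^p\}\\
q<p,\quad 2\le p<\infty & \{Z:Z\simeq\ell^2\}\\
q<p=\infty & \varnothing
\end{array}
\]
For \(q\le p\), every bounded \(W\) with \(m(E_\varphi)>0\) is noncompact.
For \(q<p\), every bounded \(W\) with \(m(E_\varphi)=0\) is compact.
\end{theoremA}

For \(1<p<\infty\) one has \(\Sub(H^p)=\Sub(L^p(0,1))\), by Boas's
isomorphism~\cite{Boas}. The compactness criterion for \(q<p\) is known for
Banach exponents; see \cite{Goebeler,BJ,Demazeux}.

\subsection*{The localization theorem}

The fixed copies that come from boundary contact are supplied by the
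following result.

\begin{theoremB}
Let \(0<p\le\infty\), let \(E\subset\T\) have measure \(\delta>0\), and let
\(0<\eps<1\). There are an inner function \(\theta\) with \(\theta(0)=0\) and
an invertible \(g\in H^\infty\) such that \(Vf=g\cdot(f\circ\theta)\) is an
isometry of \(H^p\) into itself and
\[
        \int_E|Vf|^s\,dm\ge(1-\eps)\,\delta^{1-s/p}\,\|f\|_s^s
\]
for all \(f\in H^p\) and all finite \(s\in(0,p]\).
No isometry of \(H^p\) satisfies this inequality with a constant larger than
\(\delta^{1-s/p}\).
\end{theoremB}

For \(1\le p<r\le2\), Theorem~B of~\cite{SL} gives a copy of
\(L^r(0,1)\) on which \(\|f\|_{L^s(E)}\gtrsim\delta^{a}\|f\|_p\) for
\(1\le s\le p\). There \(a=1+1/s-2/t\) with \(p<t<r\) if \(r<2\), and
\(a=1/2+1/s\) if \(r=2\). Applying \(V\) to one copy of \(L^r(0,1)\) on which
the \(H^p\)- and \(H^1\)-norms are equivalent gives \(a=1/s-1/p\). This is
optimal by H\"older's inequality.

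\subsection*{Sharp constants and factorization}

For \(q<\infty\), let \(\mu\) be the image of \(|u|^q\,dm\) under
\(\varphi:\T\to\overline\D\). Its restriction to \(\T\) has a density \(h\)
with respect to \(m\). When \(p=q\), put
\[
\begin{aligned}
 e(W)&=\lim_{n\to\infty}\bigl\|W|_{z^nH^p}\bigr\|,\\
 \beta_Z(W)&=\sup\bigl\{c\ge0:\|Wf\|_p\ge c\|f\|_p
 \text{ on some copy of }Z\text{ in }H^p\bigr\}.
\end{aligned}
\]

\begin{theoremC}
Let \(0<p<\infty\), and let \(W=uC_\varphi\) be bounded on \(H^p\).
\begin{enumerate}
\item We have
\[
 \beta_Z(W)=
 \begin{cases}
 e(W), & Z\in\Sub(\ell^p),\\[1mm]
 \|h\|_\infty^{1/p}, & Z\in\Sub(H^p)\setminus\Sub(\ell^p).
 \end{cases}
\]
\item Let \(u=1\), and let \(\sigma_\alpha^s\), \(\alpha\in\T\), be the
singular parts of the Aleksandrov--Clark measures of \(\varphi\). Then
\[
 e(C_\varphi)^p=\sup_{\alpha\in\T}\|\sigma_\alpha^s\|,
 \qquad
 \|h\|_\infty=\operatorname*{ess\,sup}_{\alpha\in\T}\|\sigma_\alpha^s\|.
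\]
\item If \(p\ge1\) and \(m(E_\varphi)>0\), then \(S_1WS_2\) is the identity of
\(H^p\) for some bounded operators \(S_1,S_2\) on \(H^p\). For \(p\ne2\), such a
factorization is possible only if \(m(E_\varphi)>0\).
\end{enumerate}
\end{theoremC}

Thus \cite[Theorem~1.5]{LNST} holds at \(p=1\) once \(L^p(0,1)\) is replaced
by \(H^p\), and the fixed copy and its image can be taken complemented. For
\(u=1\) and \(p>1\), part~(iii) also follows from \cite{LNST} and the theory
of operators on \(L^p\); see \cite{DJS}. The restriction \(p\ge1\) cannot be
removed (Remark~\ref{rem:fail}). Part~(ii) interprets the constants through
known formulas, in particular that of Cima and Matheson~\cite{CM}.

\subsection*{Bernstein numbers and exponent sets}

The two empty classes in Theorem~A have a quantitative form. The Bernstein
numbers of \(T\) are
\[
        b_n(T)=\sup_{\dim M=n}\ \inf_{f\in M,\ \|f\|=1}\|Tf\|,
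\]
and \(T\) is \emph{finitely strictly singular} if \(b_n(T)\to0\).

\begin{theoremD}
Let \(0<p,q\le\infty\), and let \(W=uC_\varphi:H^p\to H^q\) be bounded and
noncompact. Then
\[
 b_n(W)\asymp
 \begin{cases}
 n^{1/q-1/p}, & p<q,\\
 n^{-1/\max(2,q)}, & q<p=\infty,\\
 1, & \textup{otherwise}.
 \end{cases}
\]
In particular, \(W\) is strictly singular if and only if it is finitely
strictly singular.
\end{theoremD}

For the embedding of \(H^p\) into the Bergman space \(A^{2p}\), finite strict
singularity and Bernstein numbers were studied by Lef\`evre, Li,
Queff\'elec, and Rodr\'iguez-Piazza \cite{LLQR,LR}.

For \(p\ge1\), the classical embedding theorems for \(\ell^r\) and
\(L^r(0,1)\) turn Theorem~A into the tables of~\cite{SL}. The next corollary
continues those tables below \(1\). In it, \(r\) ranges over \((0,\infty)\).

\begin{corollaryE}
Let \(0<q\le p\le1\), and let \(W:H^p\to H^q\) be bounded and noncompact. Then
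\[
\begin{array}{c|c|c}
\textup{Case} & \Fix_\ell(W) & \Fix_L(W)\\
\hline
q=p,\quad m(E_\varphi)=0 & \{p\} & \varnothing\\
q=p,\quad m(E_\varphi)>0 & [p,2] & (1,2]\\
q<p & (p,2] & (1,2]
\end{array}
\]
\end{corollaryE}

For \(q<\infty\), the proofs of Theorems~A, C(i), and~D use \(W\) only through
the identity \(\|Wf\|_q=\|f\|_{L^q(\mu)}\). These results therefore hold for
every bounded Carleson embedding \(H^p\to L^q(\mu)\), where \(\mu\) is a finite
measure on \(\overline\D\) with \(\mu|_\T\ll m\). The condition
\(m(E_\varphi)>0\) is then replaced by \(\mu(\T)>0\). We do not compute best
constants when \(q<p\), and we do not classify complemented fixed copies in
general.

\subsection*{Outline of the proofs}

It is known that a measurable subset of \(\T\) is the preimage of an arc under
an inner function \cite{CGRT,Qiu}. A high power of that function is
stochastically independent of almost all of the set, and an outer factor then
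moves the mass onto the set. This gives Theorem~B. Iteration gives a uniform
averaging theorem for bounded functions, from which we obtain the
factorization in Theorem~C. As in \cite{LNST,SL}, a lower bound for \(h\) on a
set of positive measure transfers localized copies to \(W\).

The upper bounds for \(\Fix(W)\) come from three arguments. For \(q<p\) we
majorize finitely many functions by one outer function. For \(p=q\) we
discretize the part of \(\mu\) inside the disk. For \(p<q\) we combine a
weak-type estimate with Milman's lemma on subspaces of \(c_0\).

\subsection*{Organization of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:pullback} contain preliminaries on
subspaces and pullback measures. Theorem~B and the averaging theorem are proved
in Section~\ref{sec:local}. The cases \(q<p\), \(p<q\), and \(p=q\) occupy
Sections~\ref{sec:qp}, \ref{sec:pq}, and~\ref{sec:diag}. Corollary~E is proved
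in Section~\ref{sec:exp}.

Constants implicit in \(\lesssim\) and \(\asymp\) may depend on the exponents
and on the operator or subspace under discussion. For standard facts on
\(H^p\) we refer to \cite{Duren,Garnett}.

\section{Subspaces of Hardy spaces}
\label{sec:prelim}

We need two facts from the Kadec--Pe{\l}czy\'nski theory~\cite{KP}. Since we
use them for all positive exponents, we include proofs.

\begin{lemma}
\label{lem:disjoint}
Let \(\nu\) be a finite measure and \(0<s<\infty\). Suppose that \(F_j\to0\) in
\(\nu\)-measure and \(\|F_j\|_{L^s(\nu)}\to c\in(0,\infty)\). Given
\(0<\eps<1\), there are a subsequence, again written \((F_j)\), and disjoint
sets \(A_j\) such that \(\|F_j\one_{A_j}\|_{L^s(\nu)}\ge(1-\eps)c\) and
\[
 (1-\eps)c\|x\|_s\le\Bigl\|\sum_jx_jF_j\Bigr\|_{L^s(\nu)}
 \le(1+\eps)c\|x\|_s,\qquad x\in\ell^s.
\]
\end{lemma}

\begin{proof}
Choose \(\eta_j\to0\) so that the sets \(B_j=\{|F_j|>\eta_j\}\) satisfy
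\(\nu(B_j)\to0\). Let \(\eta>0\) and \(t=\min(s,1)\). Pass to a subsequence along
which \(\eta_j\) and \(\nu(B_j)\) decrease sufficiently fast. The disjoint sets
\(A_j=B_j\setminus\bigcup_{i>j}B_i\) then satisfy
\[
 \sum_j\|F_j-F_j\one_{A_j}\|_{L^s(\nu)}^t<\eta^t,
 \qquad
 \bigl|\|F_j\one_{A_j}\|_{L^s(\nu)}-c\bigr|<\eta .
\]
Thus \(\sum x_jF_j\) differs from the disjoint sum \(\sum x_jF_j\one_{A_j}\) by a
function of quasi-norm at most \(\eta\|x\|_\infty\). Take \(\eta\) small.
\end{proof}

A subspace \(M\subset H^p\), \(p<\infty\), is \emph{strongly embedded} if no
sequence in its unit sphere tends to zero in measure on \(\T\). For any
\(s<p\), a bounded sequence in \(L^p\) tends to zero in measure exactly when it
tends to zero in \(L^s\). Hence \(M\) is strongly embedded if and only if
\(\|f\|_p\lesssim\|f\|_s\) on \(M\) for one, or equivalently every,
\(s\in(0,p)\). The basic example comes from the lacunary estimate
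\cite[Ch.~V, Theorem~8.20]{Zygmund}
\begin{equation}
\label{eq:paley}
 \Bigl\|\sum_jx_jz^{2^j}\Bigr\|_s\asymp\|x\|_2,\qquad 0<s<\infty .
\end{equation}

\begin{proposition}
\label{prop:strong}
Let \(M\) be an infinite-dimensional subspace of \(H^p\).
\begin{enumerate}
\item If \(0<p<2\), then \(M\) is strongly embedded if and only if it contains
no copy of \(\ell^p\).
\item If \(2\le p<\infty\) and \(M\) is strongly embedded, then
\(M\simeq\ell^2\).
\end{enumerate}
\end{proposition}

For \(1\le p<2\), part~(i) is due to Rosenthal~\cite{Rosenthal}.

\begin{proof}
Part~(ii) holds because \(\|f\|_p\asymp\|f\|_2\) on \(M\). If \(M\) is not
strongly embedded, it contains \(\ell^p\) by Lemma~\ref{lem:disjoint}.

Now let \(p<2\). Suppose that \(M\) is strongly embedded and that
\((f_j)\subset M\) is equivalent to the unit vector basis of \(\ell^p\). Put
\(s=p/2\). Averaging over signs and using Khintchine's inequality, we get, for
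every set \(\Lambda\) of \(N\) indices,
\begin{equation}
\label{eq:square}
 N^{1/p}\lesssim
 \Bigl\|\Bigl(\sum_{j\in\Lambda}|f_j|^2\Bigr)^{1/2}\Bigr\|_{L^s}.
\end{equation}
Pass to a subsequence for which
\(\gamma_L=\lim_j\int_{\{|f_j|>L\}}|f_j|^p\,dm\) exists for every positive
integer \(L\). The sequence \((\gamma_L)\) decreases. Given \(\eps>0\), we can
therefore fix \(L\) with \(\gamma_L-\gamma_{L'}<\eps^p\) for all \(L'>L\).

Let \(N\) be given. We have
\(\int_{\{|f_j|>L'\}}|f_j|^s\,dm\le(L')^{s-p}\|f_j\|_p^p\). So we can choose
\(L'>L\) such that the sum of any \(N\) of the functions
\(|f_j|\one_{\{|f_j|>L'\}}\) has \(L^s\)-quasi-norm at most \(1\). Let \(\Lambda\)
consist of \(N\) indices so large that
\(\|f_j\one_{\{L<|f_j|\le L'\}}\|_{L^p}\le\eps\). Split each \(f_j\) at the heights
\(L\) and \(L'\), and bound the \(\ell^2\)-sum of the middle parts by their
\(\ell^p\)-sum. Then \eqref{eq:square} gives
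\[
        N^{1/p}\lesssim LN^{1/2}+\eps N^{1/p}+1,
\]
with a constant independent of \(\eps\) and \(N\). This fails for small
\(\eps\) and large \(N\).
\end{proof}

\section{Pullback measures and compactness}
\label{sec:pullback}

The image of \(m|_{E_\varphi}\) under \(\varphi\) is absolutely continuous. For
\(f\in H^p\), the boundary function of \(f\circ\varphi\) is almost everywhere the
composition of \(f\), extended to \(\T\), with the boundary function of
\(\varphi\); see \cite[Section~1]{BJ}. For \(q<\infty\) we have \(u=W1\in H^q\),
so \(\mu\) is finite and
\begin{equation}
\label{eq:pullback}
 \|Wf\|_q^q=\int_{\overline\D}|f|^q\,d\mu
 =\int_\T|f|^qh\,dm+\int_\D|f|^q\,d\mu .
\end{equation}
Since \(u\ne0\) almost everywhere, \(\mu(\T)>0\) if and only if
\(m(E_\varphi)>0\).

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If \(W\) is noncompact, there is a bounded sequence \((f_j)\) in \(H^p\)
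that tends to zero locally uniformly and has \(\inf_j\|Wf_j\|_q>0\).
\item Let \(q<\infty\). A bounded sequence in \(H^p\) tends to zero in
\(\mu\)-measure if it tends to zero in \(m\)-measure. The same conclusion holds if
\(\mu(\T)=0\) and the sequence tends to zero locally uniformly.
\item If \(p<q<\infty\), then \(\mu(\T)=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a bounded sequence whose image has no convergent subsequence.
By Montel's theorem we may assume that it converges locally uniformly. The limit
lies in \(H^p\); subtract it and pass to a subsequence.

For (ii), locally uniform convergence gives convergence in measure for
\(\mu|_\D\). A bounded sequence that tends to zero in \(m\)-measure tends to zero
in \(H^s\) for \(s<p\), hence locally uniformly. It remains to recall that
\(\mu|_\T\ll m\).

For (iii), if \(h\) is bounded below on a set \(E\) of positive measure, an outer
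function \(f\in H^p\) with \(\int_E|f|^q\,dm=\infty\) contradicts
\eqref{eq:pullback}.
\end{proof}

We use the test functions
\[
        k_a(z)=\frac{(1-|a|^2)^{1/p}}{(1-\bar az)^{2/p}},\qquad a\in\D,
\]
with \(k_a=1\) when \(p=\infty\). They have \(\|k_a\|_p=1\) and are extremal in
the estimate \(|f(a)|\le(1-|a|^2)^{-1/p}\|f\|_p\). For \(p<\infty\) they tend to
zero in \(m\)-measure as \(|a|\to1\). The next lemma replaces
\eqref{eq:pullback} when \(q=\infty\).

\begin{lemma}
\label{lem:qinf}
Let \(0<p\le q=\infty\). Then
\[
        \|Wf\|_\infty\le\|W\|\sup_{w\in\D}(1-|w|^2)^{1/p}|f(w)|.
\]
If \(W\) is noncompact, there is a bounded operator \(R:\ell^p\to H^p\) with
\(\|WRx\|_\infty\gtrsim\|x\|_\infty\).
\end{lemma}

\begin{proof}
Put \(t(z)=|u(z)|(1-|\varphi(z)|^2)^{-1/p}\). Testing on \(k_{\varphi(z)}\) gives
\(t(z)\le\|W\|\), which proves the first assertion.

Let \(W\) be noncompact. By Lemma~\ref{lem:basic}(i), \(t(z)\) does not tend to
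zero as \(|\varphi(z)|\to1\). Choose \(z_j\) with \(t(z_j)\ge c>0\) such that the
points \(a_j=\varphi(z_j)\) tend to \(\T\). After passing to a subsequence,
\((a_j)\) is interpolating for \(H^\infty\). P.~Beurling's theorem
\cite[Ch.~VII, Theorem~2.1]{Garnett} provides \(g_j\in H^\infty\) with
\(g_j(a_i)=\delta_{ij}\) and \(\sum_j|g_j|\le C\) on \(\D\). Set
\(Rx=\sum_jx_jg_jk_{a_j}\). Since \(|Rx|\le C\sup_j|x_jk_{a_j}|\), we have
\(\|Rx\|_p\le C\|x\|_p\). Finally,
\(|(WRx)(z_j)|=t(z_j)|x_j|\ge c|x_j|\).
\end{proof}

\section{Localized copies and averaging by inner functions}
\label{sec:local}

Both results of this section rest on one known lemma. It is
\cite[Theorem~7.2]{CGRT}; see also \cite{Qiu}, where it is traced to the
interpolation theory of Coifman, Cwikel, Rochberg, Sagher, and Weiss. Recall
that an inner function vanishing at the origin preserves \(m\).

\begin{lemma}
\label{lem:arc}
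If \(0<m(E)<1\), there are an inner function \(\theta_0\) with \(\theta_0(0)=0\)
and an arc \(I\) with \(m(I)=m(E)\) such that \(E=\theta_0^{-1}(I)\) up to a null
set.
\end{lemma}

\begin{proof}
Let \(F\) be analytic, with real part the Poisson integral of \(\one_E\) and with
\(F(0)=m(E)\). It maps \(\D\) into the strip \(0<\operatorname{Re}w<1\) and has
finite boundary values almost everywhere. Let \(\chi\) map the strip conformally
onto \(\D\) with \(\chi(m(E))=0\). Take \(\theta_0=\chi\circ F\), and let \(I\) be
the image of the line \(\operatorname{Re}w=1\).
\end{proof}

\subsection{Proof of the localization theorem}

\begin{proof}[Proof of Theorem~B]
If \(\delta=1\), take the identity. Otherwise let \(\theta_0\) and \(I\) be as in
Lemma~\ref{lem:arc}. Choose a rational number \(\delta'=k/N\) in
\([(1-\eps)\delta,\delta]\) and an arc \(J\subset I\) with \(m(J)=\delta'\). Put
\(E'=\theta_0^{-1}(J)\) and \(\theta=\theta_0^N\). Then \(E'\subset E\) up to a null
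set. The map \(\zeta\mapsto\zeta^N\) wraps \(J\) exactly \(k\) times around \(\T\).
Hence, for measurable \(\Phi\ge0\),
\begin{equation}
\label{eq:indep}
 \int_{E'}\Phi\circ\theta\,dm=\int_J\Phi(\zeta^N)\,dm(\zeta)
 =\delta'\int_\T\Phi\,dm .
\end{equation}
The same identity holds for \(\T\setminus E'\) with the factor \(1-\delta'\).

If \(p=\infty\), take \(g=1\). If \(p<\infty\), let \(g\) be outer with
\[
 |g|^p=\frac{1-\eps}{\delta'}\,\one_{E'}
       +\frac{\eps}{1-\delta'}\,\one_{\T\setminus E'} .
\]
Taking \(\Phi=|f|^p\) shows that \(V\) is an isometry when \(p<\infty\); this is
clear when \(p=\infty\). Taking \(\Phi=|f|^s\) gives
\[
 \int_E|Vf|^s\,dm\ge(1-\eps)^{s/p}(\delta')^{1-s/p}\|f\|_s^s
 \ge(1-\eps)\delta^{1-s/p}\|f\|_s^s .
\]
Finally, for any isometry \(V\) and for \(f=1\), H\"older's inequality bounds the
left side by \(\delta^{1-s/p}\).
\end{proof}

\begin{corollary}
\label{cor:inclusion}
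Let \(q\le p\), \(q<\infty\), and \(m(E_\varphi)>0\). There is an isometry \(V\) of
\(H^p\) such that \(\|WVf\|_q\gtrsim\|f\|_q\) for all \(f\in H^p\). In particular,
\(W\) is noncompact.
\end{corollary}

\begin{proof}
Apply Theorem~B with \(s=q\) to a set of positive measure on which \(h\) is bounded
below, and use \eqref{eq:pullback}. The functions \(WV(z^n)\) are uniformly
separated, because \(\|z^n-z^{n'}\|_q=\|1-z\|_q\) for \(n\ne n'\).
\end{proof}

\subsection{Uniform averaging}

Let \(P(w,\alpha)=(1-|w|^2)/|\alpha-w|^2\) be the Poisson kernel, and let
\(\psi:\D\to\D\) be analytic with \(\psi(0)=0\). We use the Aleksandrov operator of
\(\psi\) (see \cite{CMR}) in the following form. For \(F\in L^1(\T)\), put
\[
 (\A_\psi F)(\alpha)
 =\frac{d\,\psi_*(F\one_{E_\psi}m)}{dm}(\alpha)
 +\int_{\T\setminus E_\psi}F(\zeta)P(\psi(\zeta),\alpha)\,dm(\zeta),
\]
where \(\psi_*\) denotes the image measure. For \(j\ge0\), the Fourier
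coefficients of \(\A_\psi F\) at \(j\) and \(-j\) are \(\int F\bar\psi^j\,dm\) and
\(\int F\psi^j\,dm\). So the positive operator \(\A_\psi\) fixes constants and
preserves integrals. For \(1\le p\le\infty\) it is therefore a contraction on
\(L^p(\T)\), and it maps \(H^p\) into \(H^p\).

Let \(F\) be bounded. The definition gives
\begin{equation}
\label{eq:module}
 \A_\psi\bigl(\one_{E_\psi}F\cdot(G\circ\psi)\bigr)
 =G\,\A_\psi(\one_{E_\psi}F),\qquad G\in L^1(\T).
\end{equation}
If also \(F\ge0\), the inequality \(|G(w)|^p\le\int|G|^pP(w,\cdot)\,dm\) gives
\begin{equation}
\label{eq:subharm}
 \int_\T F\,|G\circ\psi|^p\,dm\le\int_\T|G|^p\,\A_\psi F\,dm,
 \qquad G\in H^p,\quad p<\infty .
\end{equation}
For inner functions the second term in the definition is absent, and
\(\A_{\theta_2\circ\theta_1}=\A_{\theta_2}\A_{\theta_1}\).

The iteration in the next proof is modelled on Dixmier's averaging argument for
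von Neumann algebras.

\begin{theorem}
\label{thm:average}
Let \(F_1,\dots,F_l\in L^\infty(\T)\), \(n\ge1\), and \(\eta>0\). There is an inner
function \(\theta\in z^nH^\infty\) such that
\[
 \Bigl\|\A_\theta F_j-\int_\T F_j\,dm\Bigr\|_\infty\le\eta,
 \qquad 1\le j\le l.
\]
\end{theorem}

\begin{proof}
Let \(F\) be real, with essential infimum \(a\) and essential supremum \(b>a\), and
write \(\osc F=b-a\). The set \(E=\{F>(a+b)/2\}\) has \(0<m(E)<1\). Take
\(\theta_0\) and \(I\) from Lemma~\ref{lem:arc}. Then
\(\A_{\theta_0}\one_E=\one_I\), so
\[
 (\A_{\theta_0^2}\one_E)(\alpha)=\tfrac12\,\#\{\zeta\in I:\zeta^2=\alpha\}.
\]
Almost everywhere, this function has values in \(\{0,\frac12\}\) if
\(m(I)\le\frac12\), and in \(\{\frac12,1\}\) otherwise. Apply \(\A_{\theta_0^2}\) to
\[
 a+\frac{b-a}2\,\one_E\le F\le\frac{a+b}2+\frac{b-a}2\,\one_E .
\]
It follows that \(\osc(\A_{\theta_0^2}F)\le\frac34\osc F\).

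None of the operators \(\A_\theta\) increases oscillation or changes the mean.
Begin with \(\A_{z^n}\), and apply the preceding step repeatedly to the current
images of the real and imaginary parts of the \(F_j\). After finitely many steps
all oscillations are at most \(\eta/2\). The product of the operators used is
\(\A_\theta\), where \(\theta(z)=\theta'(z^n)\) and \(\theta'\) is inner with
\(\theta'(0)=0\).
\end{proof}

\section{\texorpdfstring{The case \(q<p\)}{The case q < p}}
\label{sec:qp}

In this section \(0<q<p\le\infty\). The following lemma controls both
compactness and the subspaces on which \(W\) can be bounded below.

\begin{lemma}
\label{lem:outer}
If \((f_j)\) is bounded in \(H^p\) and tends to zero in \(\mu\)-measure, then
\(\|Wf_j\|_q\to0\).
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:disjoint} gives a subsequence and disjoint sets
\(A_j\subset\overline\D\) with \(\int_{A_j}|f_j|^q\,d\mu\ge c>0\). Let \(F_N\) be
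outer with boundary modulus \(\max_{j\le N}|f_j|\). For \(j\le N\) we have
\(|F_N|\ge|f_j|\) in \(\D\) and almost everywhere on \(\T\). Hence
\[
        (cN)^{1/q}\le\|WF_N\|_q\lesssim\|F_N\|_p\lesssim N^{1/p},
\]
which is impossible for large \(N\).
\end{proof}

\begin{theorem}
\label{thm:qp}
The operator \(W\) is compact if and only if \(m(E_\varphi)=0\). If
\(m(E_\varphi)>0\) and \(p<\infty\), then \(\Fix(W)\) consists of the spaces
isomorphic to an infinite-dimensional strongly embedded subspace of \(H^p\).
\end{theorem}

\begin{proof}
If \(m(E_\varphi)=0\), compactness follows from Lemmas~\ref{lem:basic}
and~\ref{lem:outer}. The converse is in Corollary~\ref{cor:inclusion}.

Let \(p<\infty\). If \(W\) is bounded below on \(M\), then Lemmas~\ref{lem:basic}(ii)
and~\ref{lem:outer} show that no sequence of unit vectors of \(M\) tends to zero in
\(m\)-measure. Conversely, let \(M\) be strongly embedded and \(m(E_\varphi)>0\).
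With \(V\) from Corollary~\ref{cor:inclusion},
\[
        \|WVf\|_q\gtrsim\|f\|_q\gtrsim\|f\|_p=\|Vf\|_p,\qquad f\in M .
\]
So \(W\) is bounded below on the isometric copy \(V(M)\) of \(M\).
\end{proof}

\begin{proposition}
\label{prop:pinf}
If \(p=\infty\) and \(m(E_\varphi)>0\), then \(b_n(W)\asymp n^{-1/\max(2,q)}\).
\end{proposition}

\begin{proof}
The upper bound uses Grothendieck's argument for subspaces of \(L^\infty\). Let
\(M\subset H^\infty\) have dimension \(n\). Since \(\mu(\T)>0\), the space \(M\)
injects into \(L^2(\mu)\). Let \(e_1,\dots,e_n\) be a basis of \(M\) that is
orthonormal in \(L^2(\mu)\). For \(\mu\)-almost every \(w\), the inequality
\(|\sum x_je_j(w)|\le\|\sum x_je_j\|_\infty\) holds for all scalars \(x_j\)
simultaneously. Among these points choose one with
\(K=\sum|e_j(w)|^2\ge n/\mu(\overline\D)\). The function
\(f=\sum\overline{e_j(w)}e_j\) has \(\|f\|_{L^2(\mu)}=K^{1/2}\) and
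\(\|f\|_\infty\ge K\). Thus \(\|f\|_{L^2(\mu)}\lesssim n^{-1/2}\|f\|_\infty\). Now use
H\"older's inequality if \(q\le2\), and \(|f|^q\le\|f\|_\infty^{q-2}|f|^2\) if
\(q>2\).

For the lower bound, Corollary~\ref{cor:inclusion} reduces the problem to the
inclusion \(H^\infty\hookrightarrow H^q\). If \(q\le2\), then \eqref{eq:paley} gives
\(\|f\|_\infty\lesssim n^{1/2}\|f\|_q\) on the span of \(z^{2^j}\), \(1\le j\le n\).
If \(q>2\), Nikol'skii's inequality gives \(\|f\|_\infty\lesssim n^{1/q}\|f\|_q\)
for polynomials of degree less than \(n\).
\end{proof}

\section{\texorpdfstring{The case \(p<q\)}{The case p < q}}
\label{sec:pq}

Here \(0<p<q\le\infty\). As \(I\) runs over the half-open dyadic arcs of \(\T\),
including \(\T\) itself, the boxes
\[
        Q_I=\{r\zeta:\zeta\in I,\ m(I)/2<1-r\le m(I)\}
\]
partition \(\D\). For \(f\in H^p\), put
\[
        c_I(f)=m(I)^{1/p}\sup_{Q_I}|f|,\qquad \|f\|_*=\sup_Ic_I(f).
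\]

\begin{lemma}
\label{lem:weak}
For \(f\in H^p\) and \(\lambda>0\),
\begin{equation}
\label{eq:weak}
        \#\{I:c_I(f)>\lambda\}\le C_p\lambda^{-p}\|f\|_p^p .
\end{equation}
Moreover,
\begin{equation}
\label{eq:interp}
        \|Wf\|_q\le C_{p,q}\|W\|\,\|f\|_*^{1-p/q}\|f\|_p^{p/q}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\mathcal Nf\) be the nontangential maximal function, with aperture so large
that \(\sup_{Q_I}|f|\le\mathcal Nf(\zeta)\) whenever \(\zeta\in I\). If \(\zeta\in I\)
and \(c_I(f)>\lambda\), then \(1/m(I)<(\mathcal Nf(\zeta)/\lambda)^p\). Summing a
geometric series gives
\[
 \#\{I:c_I(f)>\lambda\}
 =\int_\T\sum_{c_I(f)>\lambda}\frac{\one_I}{m(I)}\,dm
 \le2\lambda^{-p}\int_\T(\mathcal Nf)^p\,dm .
\]
The Hardy--Littlewood maximal theorem yields \eqref{eq:weak}.

For \(q=\infty\), \eqref{eq:interp} follows from Lemma~\ref{lem:qinf}. Let
\(q<\infty\), and put \(t_I=\mu(Q_I)m(I)^{-q/p}\). For \(a\in Q_I\) we have
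\(|k_a|^p\gtrsim1/m(I)\) on \(Q_I\), so
\begin{equation}
\label{eq:test}
        t_I\le C_{p,q}\|Wk_a\|_q^q\le C_{p,q}\|W\|^q .
\end{equation}
By Lemma~\ref{lem:basic}(iii) and \eqref{eq:weak},
\begin{equation}
\label{eq:sums}
 \|Wf\|_q^q\le\sum_It_Ic_I(f)^q,
 \qquad
 \sum_Ic_I(f)^q\le C_p\|f\|_p^p\int_0^{\|f\|_*}q\lambda^{q-p-1}\,d\lambda .
\end{equation}
These estimates give \eqref{eq:interp}.
\end{proof}

\begin{lemma}
\label{lem:flat}
Every \(n\)-dimensional subspace \(M\subset H^p\) contains a function \(f\ne0\) with
\(\|f\|_*\le C_pn^{-1/p}\|f\|_p\).
\end{lemma}

\begin{proof}
Cauchy's estimate gives \(|f'|\le C_pm(I)^{-1-1/p}\|f\|_*\) on the convex hull of
\(Q_I\). Choose in each \(Q_I\) an \(\eta m(I)\)-net \(\Lambda_I\) with at most
\(L=L(\eta)\) points, and define
\[
        x(f)=\bigl(m(I)^{1/p}f(w)\bigr)_{I,\ w\in\Lambda_I}.
\]
Then \(\|f\|_*\le\|x(f)\|_\infty+C_p\eta\|f\|_*\). Fix \(\eta\), depending only on
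\(p\), so that \(\|f\|_*\le2\|x(f)\|_\infty\). By \eqref{eq:weak}, \(x(M)\) is an
\(n\)-dimensional subspace of \(c_0\).

Following Milman~\cite{Milman}, let \(x(f)\) be an extreme point of the unit ball of
\(x(M)\). At least \(n\) of its coordinates have modulus \(1\). Indeed, otherwise some
nonzero \(y\in x(M)\) would vanish at all those coordinates, and \(x(f)\pm ty\) would
lie in the ball for small \(t>0\). Hence \(c_I(f)\ge1\) for at least \(n/L\) arcs,
and \eqref{eq:weak} gives \(n\lesssim\|f\|_p^p\). Since \(\|f\|_*\le2\), the lemma
follows.
\end{proof}

\begin{theorem}
\label{thm:pq}
We have \(b_n(W)\le C_{p,q}\|W\|n^{1/q-1/p}\). If \(W\) is noncompact, then also
\(b_n(W)\gtrsim n^{1/q-1/p}\).
\end{theorem}

\begin{proof}
For the upper bound, insert the function from Lemma~\ref{lem:flat} in
\eqref{eq:interp}.

Let \(W\) be noncompact. We claim that some bounded \(R:\ell^p\to H^p\) satisfies
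\(\|WRx\|_q\gtrsim\|x\|_q\). For \(q=\infty\) this is Lemma~\ref{lem:qinf}. Let
\(q<\infty\). If \(t_I\to0\) as \(m(I)\to0\), then \eqref{eq:sums} shows that
\(\|Wf_j\|_q\to0\) for every bounded sequence tending to zero locally uniformly.
This contradicts Lemma~\ref{lem:basic}(i). By \eqref{eq:test}, there are therefore
points with \(|a_j|\to1\) and \(\|Wk_{a_j}\|_q\to c>0\). The functions \(k_{a_j}\)
tend to zero in measure for both \(m\) and \(\mu\). Apply Lemma~\ref{lem:disjoint}
first in \(L^p(m)\) and then in \(L^q(\mu)\), and set \(Rx=\sum x_jk_{a_j}\) along the
resulting subsequence. This proves the claim.

The map \(R\) is injective. For \(x\) supported on the first \(n\) coordinates,
\[
 \|WRx\|_q\gtrsim\|x\|_q\ge n^{1/q-1/p}\|x\|_p\gtrsim n^{1/q-1/p}\|Rx\|_p .
 \qedhere
\]
\end{proof}

\section{The diagonal classification}
\label{sec:diag}

Until the last subsection, \(0<p=q<\infty\). We first compute the constants
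\(\beta_Z(W)\) and then construct the factorization.

\subsection{The best constants}

\begin{lemma}
\label{lem:discrete}
Let \(\nu\) be a finite measure on \(\D\). If \(\|f\|_{L^p(\nu)}\asymp\|f\|_p\) on a
subspace \(M\subset H^p\), then \(M\) embeds into \(\ell^p\).
\end{lemma}

\begin{proof}
The unit ball of \(H^p\) is equicontinuous on compact subsets of \(\D\). Given
\(\eta>0\), we can thus partition \(\D\) into Borel sets \(A_1,A_2,\dots\) and choose
\(w_j\in A_j\) so that \(|f-f(w_j)|\le\eta\|f\|_p\) on \(A_j\) for every \(f\in H^p\).
The linear map \(Df=\sum_jf(w_j)\one_{A_j}\) satisfies
\[
        \|f-Df\|_{L^p(\nu)}\le\eta\,\nu(\D)^{1/p}\|f\|_p .
\]
For small \(\eta\), it embeds \(M\) into the closed span of the \(\one_{A_j}\) in
\(L^p(\nu)\), which is isometric to a subspace of \(\ell^p\).
\end{proof}

The next lemma says that \(e(W)\) is approached by functions concentrated on small
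arcs.

\begin{lemma}
\label{lem:spikes}
There are unit vectors \(F_j\in H^p\) that tend to zero in \(m\)-measure and satisfy
\(\|WF_j\|_p\to e(W)\).
\end{lemma}

\begin{proof}
Write \(e=e(W)\), and let \(0<\eps<1\). Fix \(r<1\) so close to \(1\) that
\[
 \int_{\{\xi\in\T:\,|\xi-\zeta|>\eps\}}|k_{r\xi}(\zeta)|^p\,dm(\xi)<\eps^2,
 \qquad\zeta\in\T .
\]
For \(|w|\le1\) we have
\[
 \kappa(w):=\int_\T|k_{r\xi}(w)|^p\,dm(\xi)=\frac{1-r^2}{1-r^2|w|^2},
\]
and \(\kappa(w)\to1\) as \(|w|\to1\). The unit ball of \(z^nH^p\) tends to zero
uniformly on compact subsets of \(\D\). Hence, for some \(n\ge1/\eps\), every unit
vector \(f\in z^nH^p\) satisfies \(\int(1-\kappa)|f|^p\,d\mu<\eps\). Choose such an
\(f\) with \(\|Wf\|_p^p\ge e^p-\eps\), and put
\[
 F_\xi=k_{r\xi}f,\qquad
 t(\xi)=\int_{\{|\zeta-\xi|>\eps\}}|F_\xi(\zeta)|^p\,dm(\zeta).
\]
By Fubini's theorem, the means over \(\xi\in\T\) of \(\|F_\xi\|_p^p\),
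\(\|WF_\xi\|_p^p\), and \(t(\xi)\) are, respectively, equal to \(1\), at least
\(e^p-2\eps\), and at most \(\eps^2\). So for some \(\xi\),
\[
        \|WF_\xi\|_p^p-t(\xi)/\eps\ge(e^p-3\eps)\|F_\xi\|_p^p .
\]
The unit vector \(F=F_\xi/\|F_\xi\|_p\) lies in \(z^nH^p\) and satisfies
\[
 \|WF\|_p^p\ge e^p-3\eps,\qquad
 \int_{\{|\zeta-\xi|>\eps\}}|F|^p\,dm\le\eps(\|W\|^p+3).
\]
Let \(\eps\) run through a sequence tending to zero.
\end{proof}

\begin{proof}[Proof of Theorem~C\textup{(i)}]
An infinite-dimensional subspace meets every \(z^nH^p\) nontrivially. Hence
\(\beta_Z(W)\le e(W)\) for all \(Z\in\Sub(H^p)\). Suppose that \(e(W)>0\). The
functions in Lemma~\ref{lem:spikes} also tend to zero in \(\mu\)-measure, by
Lemma~\ref{lem:basic}(ii). Apply Lemma~\ref{lem:disjoint} in \(L^p(m)\) and then in
\(L^p(\mu)\). A subsequence spans a copy of \(\ell^p\) on which
\[
        \|Wf\|_p\ge\frac{1-\eps}{1+\eps}\,e(W)\|f\|_p .
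\]
This copy contains every \(Z\in\Sub(\ell^p)\), which proves the first formula.

Let \(0<\lambda<\|h\|_\infty\). Theorem~B, with \(E=\{h>\lambda\}\) and \(s=p\), gives
\(\|WVf\|_p^p\ge(1-\eps)\lambda\|Vf\|_p^p\) on all of \(H^p\). Thus
\(\beta_Z(W)\ge\|h\|_\infty^{1/p}\) for every \(Z\in\Sub(H^p)\). Conversely, suppose
that \(\|Wf\|_p\ge c\|f\|_p\) on \(M\), where \(c^p>\|h\|_\infty\). By
\eqref{eq:pullback},
\[
 (c^p-\|h\|_\infty)\|f\|_p^p\le\int_\D|f|^p\,d\mu\le\|W\|^p\|f\|_p^p,
 \qquad f\in M .
\]
Lemma~\ref{lem:discrete} shows that \(M\) embeds into \(\ell^p\). This proves the
second formula.
\end{proof}

\begin{proof}[Proof of Theorem~C\textup{(ii)}]
For \(u=1\), the measure \(\mu\) does not depend on \(p\). Put
\[
 N(t)=\sup\Bigl\{\int|w|^t|G(w)|^2\,d\mu(w):G\in H^2,\ \|G\|_2\le1\Bigr\}.
\]
The supremum may be restricted to outer functions, and the same is true of its
\(H^p\) analogue. Taking powers of outer functions gives
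\(\|C_\varphi|_{z^nH^p}\|^p=N(np)\). As \(N\) is nonincreasing,
\(e(C_\varphi)^p=\lim_{t\to\infty}N(t)\) is independent of \(p\). For \(p=2\),
\(e(C_\varphi)\) is the essential norm, whose square equals
\(\sup_\alpha\|\sigma_\alpha^s\|\) by \cite{CM}.

By definition, \(\sigma_\alpha\) has Poisson integral \(P(\varphi(\cdot),\alpha)\).
Subtracting the mass of its absolutely continuous part gives
\[
 \|\sigma_\alpha^s\|=P(\varphi(0),\alpha)
 -\int_{\T\setminus E_\varphi}P(\varphi(\zeta),\alpha)\,dm(\zeta).
\]
If \(U\) is harmonic in \(\D\) and continuous on \(\overline\D\), then
\(\int U\,d\mu=U(\varphi(0))\). So \(h\) and the right side above have the same
integral against every continuous function on \(\T\). Hence
\(h(\alpha)=\|\sigma_\alpha^s\|\) almost everywhere.
\end{proof}

\subsection{Factorization of the identity}

\begin{proof}[Proof of Theorem~C\textup{(iii)}]
If the identity factors through \(W\), then \(W\) fixes \(H^p\), and hence \(\ell^2\).
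For \(p\ne2\) we have \(\ell^2\notin\Sub(\ell^p)\), so part~(i) gives \(h\ne0\), that
is, \(m(E_\varphi)>0\).

Now let \(1\le p<\infty\), and assume that \(E=E_\varphi\) has positive measure. We
may compose \(W\) with bounded operators on either side. Using a disk automorphism on
the right and a power of the backward shift on the left, we may assume that
\(\varphi(0)=0\) and \(u(0)\ne0\). Let \(b\) be outer with modulus \(1/(1+|u|)\). Then
\(b\) and \(v_0=bu\) are bounded, and \(v_0(0)\ne0\).

We have \(\int_Ez^dv_0\,dm\ne0\) for some \(d\ge0\). Otherwise \(\one_Ev_0\) would be a
nonzero element of \(zH^\infty\). This would force \(m(E)=1\), and then \(v_0(0)=0\).
Let \(v\) be the multiple of \(z^dv_0\) with \(\int_Ev\,dm=1\). Since \(v/u\in H^\infty\),
it suffices to factor the identity through \(vC_\varphi\).

Consider the bounded functions
\[
 F=\A_\varphi(v\one_E),\qquad
 \omega_n=\A_\varphi\bigl(|\varphi|^{np}\one_{\T\setminus E}\bigr).
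\]
They satisfy \(\int F\,dm=1\) and \(\int\omega_n\,dm\to0\). Given \(\eta>0\), fix \(n\)
with \(\int\omega_n\,dm\le\eta\). By Theorem~\ref{thm:average}, there is an inner
function \(\theta\in z^nH^\infty\) with
\[
        \|\A_\theta F-1\|_\infty\le\eta,\qquad \A_\theta\omega_n\le2\eta .
\]
The operator \(S=\A_\theta\A_\varphi\,(vC_\varphi)\,C_\theta\) maps \(zH^p\) into
itself. Let \(f\in zH^p\) and \(G=f\circ\theta\). Splitting \(\T\) into \(E\) and its
complement and using \eqref{eq:module} twice, we obtain
\[
 Sf=f\,\A_\theta F+\rho,\qquad
 \rho=\A_\theta\A_\varphi\bigl(v\one_{\T\setminus E}\cdot(G\circ\varphi)\bigr).
\]
Since \(f(0)=0\), we can write \(G=z^nG_1\), where \(G_1\in H^p\) and \(|G_1|=|G|\) on
\(\T\). Contractivity on \(L^p\) and \eqref{eq:subharm} give
\[
\begin{aligned}
 \|\rho\|_{L^p}^p
 &\le\|v\|_\infty^p\int_{\T\setminus E}|\varphi|^{np}|G_1\circ\varphi|^p\,dm
 \le\|v\|_\infty^p\int_\T|f\circ\theta|^p\omega_n\,dm\\
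 &=\|v\|_\infty^p\int_\T|f|^p\,\A_\theta\omega_n\,dm
 \le2\eta\|v\|_\infty^p\|f\|_p^p .
\end{aligned}
\]
Thus \(\|Sf-f\|_p\le\bigl(\eta+(2\eta)^{1/p}\|v\|_\infty\bigr)\|f\|_p\), and \(S\) is
invertible on \(zH^p\) when \(\eta\) is small. Since \(zH^p\) is complemented in \(H^p\)
and isometric to it, the identity of \(H^p\) factors through \(vC_\varphi\).
\end{proof}

\begin{remark}
\label{rem:fail}
The factorization fails for \(0<p<1\). Let \(\varphi\) be an inner function with no
finite angular derivative \cite[Section~10.2]{Shapiro}, so that \(m(E_\varphi)=1\).
The Banach envelope of \(H^p\) is the weighted Bergman space \(A^1_{1/p-2}\)
\cite{DRS}, and \(C_\varphi\) is compact on that space \cite{MS}. Bounded operators on
\(H^p\) extend to the envelope. So an identity \(S_1C_\varphi S_2=\mathrm{Id}\) would
make the identity of \(A^1_{1/p-2}\) compact.
\end{remark}

\subsection{Proof of Theorems~A and~D}

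\begin{proof}
For \(p<q\), both theorems follow from Theorem~\ref{thm:pq}. For \(q<p\), the
compactness criterion is in Theorem~\ref{thm:qp}, and the case \(p=\infty\) follows
from Proposition~\ref{prop:pinf}. For \(q<p<\infty\), the two rows of Theorem~A
follow from Theorem~\ref{thm:qp}, Proposition~\ref{prop:strong}, and
\eqref{eq:paley}.

Let \(p=q<\infty\). A bounded sequence \((f_j)\) that tends to zero locally uniformly
satisfies \(\operatorname{dist}(f_j,z^nH^p)\to0\) for each \(n\). Hence
\(\limsup\|Wf_j\|_p\le e(W)\sup\|f_j\|_p\). By Lemma~\ref{lem:basic}(i), a noncompact
\(W\) therefore has \(e(W)>0\). The two diagonal rows now follow from
Theorem~C(i). Positive contact implies noncompactness by
Corollary~\ref{cor:inclusion}.

Let \(p=q=\infty\). By Lemma~\ref{lem:qinf}, a noncompact \(W\) fixes \(\ell^\infty\).
Evaluation on a countable dense subset of \(\D\) embeds \(H^\infty\) into
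\(\ell^\infty\). So \(\Fix(W)=\Sub(\ell^\infty)=\Sub(H^\infty)\). If \(m(E_\varphi)>0\),
then \(W\) is noncompact even as an operator into \(H^1\).

In the cases \(p=q\) and \(q<p<\infty\), a noncompact \(W\) thus fixes an
infinite-dimensional space, and \(b_n(W)\asymp1\).
\end{proof}

\section{\texorpdfstring{Exponent sets for \(p\le1\)}{Exponent sets for p at most 1}}
\label{sec:exp}

Let \(0<p\le1\). To deduce Corollary~E, we need to know which of the spaces
\(\ell^r\) and \(L^r(0,1)\) embed into \(H^p\). The arguments are classical in kind and
are included for completeness. Khintchine's inequality gives, for \(0<s\le2\) and
\(f_j\in L^s\),
\begin{equation}
\label{eq:type}
 \Bigl(\sum\|f_j\|_s^2\Bigr)^{1/2}\lesssim
 \Bigl(\mathbb E\Bigl\|\sum\pm f_j\Bigr\|_s^s\Bigr)^{1/s}\lesssim
 \Bigl(\sum\|f_j\|_s^s\Bigr)^{1/s}.
\end{equation}
So \(\ell^r\) can embed into \(L^s\) only if \(s\le r\le2\).

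\begin{lemma}
\label{lem:ellr}
The space \(\ell^r\) embeds into \(H^p\) if and only if \(p\le r\le2\).
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:type}. The cases \(r=p\) and \(r=2\) follow from
Lemma~\ref{lem:disjoint}, applied to the \(k_a\), and from \eqref{eq:paley}.

Let \(p<r<2\). Take a positive stable variable \(X\) on \((\T,m)\) with
\(\mathbb Ee^{-tX}=e^{-t^{r/2}}\). It has finite moments of all real orders below
\(r/2\). So there is an outer \(Q\in H^p\) with \(|Q|^2=X\). The function
\(Y(z)=zQ(z^2)\) has a symmetric distribution. For independent uniform points
\(\zeta_j\in\T\), the sum \(\sum|x_j|^2|Y(\zeta_j)|^2\) is distributed as
\(\|x\|_r^2X\). By Khintchine's inequality,
\[
        \mathbb E\Bigl|\sum x_jY(\zeta_j)\Bigr|^p\asymp\|x\|_r^p .
\]
Choose functions \(Y_j\), constant on the dyadic arcs of length \(2^{-d_j}\), with
\(\sum\|Y-Y_j\|_{L^p}^p<\eta\). Put \(N_j=2^{d_1+\dots+d_{j-1}}\). The functions
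\(Y_j(z^{N_j})\) depend on disjoint blocks of binary digits, so their joint
distribution is that of the \(Y_j(\zeta_j)\). Consequently,
\[
 \biggl|\,\Bigl\|\sum x_jY(z^{N_j})\Bigr\|_p^p
 -\mathbb E\Bigl|\sum x_jY(\zeta_j)\Bigr|^p\biggr|\le2\eta\|x\|_\infty^p .
\]
For small \(\eta\), the functions \(Y(z^{N_j})\) span a copy of \(\ell^r\).
\end{proof}

\begin{lemma}
\label{lem:Lr}
The space \(L^r(0,1)\) embeds into \(H^p\) if and only if \(1<r\le2\).
\end{lemma}

\begin{proof}
Let \(1<t<r\le2\). Then \(L^r(0,1)\) embeds into \(L^t(0,1)\simeq H^t\)
\cite{BDK,Boas}. This copy contains no \(\ell^t\), by \eqref{eq:type}. By
Proposition~\ref{prop:strong}, the \(H^t\)- and \(H^p\)-quasi-norms are equivalent on
it.

Exponents \(r>2\) are excluded by \eqref{eq:type}. Exponents \(r<1\) are excluded
because \(L^r(0,1)\) then has trivial dual. It remains to exclude \(r=1\). For \(p=1\)
this is known \cite[p.~262]{KwP}. We use the following property, which for \(p=1\)
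goes back to Newman~\cite{Newman}.

\smallskip
\emph{If \(f_j\to f\ne0\) locally uniformly and
\(\limsup\|f_j\|_p\le\|f\|_p<\infty\), then \(f_j\to f\) in \(H^p\).}
\smallskip

It suffices to prove this along a subsequence. Choose an integer \(d\) with
\(t=dp>1\), and write \(f_j=B_jG_j^d\) with \(B_j\) inner and \(G_j\in H^t\). We may
assume that \(B_j\to B\) and \(G_j\to G\) locally uniformly, hence weakly in \(H^t\).
Then
\[
 \|f\|_p^p=\int_\T|B|^p|G|^t\,dm\le\|G\|_t^t
 \le\liminf\|G_j\|_t^t\le\limsup\|G_j\|_t^t\le\|f\|_p^p .
\]
So \(|B|=1\) almost everywhere and \(\|G_j\|_t\to\|G\|_t\). By uniform convexity,
\(B_j\to B\) and \(G_j\to G\) in \(H^t\). Thus \(f_j\to f\) in measure and
\(\|f_j\|_p\to\|f\|_p\), which implies convergence in \(H^p\).

Suppose now that \(J:L^1(0,1)\to H^p\) is an embedding. We construct dyadic step
functions \(F_j\ge0\) of integral \(1\), starting from \(F_1=1\). Given \(F_j\), choose
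\(\rho_j\in(1-1/j,1)\), larger than the previous radii, with
\[
        \int_\T|JF_j(\rho_j\zeta)|^p\,dm(\zeta)\ge\|JF_j\|_p^p-1/j .
\]
Let \(r_n\) be the Rademacher functions. Since \(r_nF_j\to0\) weakly in \(L^1\), the
bounded sequence \(J(r_nF_j)\) tends to zero locally uniformly. Choose \(n\) such that
\(r_n\) is independent of \(F_j\) and \(|J(r_nF_j)|\le2^{-j}\) for \(|z|\le\rho_j\). Put
\(F_{j+1}=(1+r_n)F_j\).

The functions \(JF_j\) converge locally uniformly to some \(f\in H^p\), and
\[
        \|f\|_p^p\ge\|JF_j\|_p^p-1/j-2^{(1-j)p}.
\]
In particular \(f\ne0\), and the property above gives \(JF_j\to f\) in \(H^p\). This
contradicts \(\|F_{j+1}-F_j\|_{L^1}=1\).
\end{proof}

\begin{proof}[Proof of Corollary~E]
The space \(\ell^r\) embeds into \(\ell^p\) only for \(r=p\) \cite{Stiles}, and every
\(L^r(0,1)\) contains \(\ell^2\). So Theorem~A gives the first row. The second row
follows from Theorem~A and Lemmas~\ref{lem:ellr} and~\ref{lem:Lr}. For the third
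row, note in addition that for \(p<r\le2\) neither \(\ell^r\) nor \(L^r(0,1)\) contains
\(\ell^p\), by \eqref{eq:type}.
\end{proof}

\end{document}
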